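# The Number of Slots Needed to Connect a Random Wireless Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ nodes placed independently and uniformly in a $d$-dimensional cube, all transmitting with the same power. In the signal-to-interference-plus-noise-ratio (SINR) model, $O(\log n)$ time slots or frequency bands are known to suffice for strong connectivity, while Avin, Lotker, Pasquale and Pignolet proved a lower bound of order $\log\log n$ on the line. We show that the correct order is $\sqrt{\log n}$, in every dimension and for every path-loss exponent $\alpha>d$. Likewise, the optimal rate of data aggregation is of order $1/\sqrt{\log n}$. More generally, if a link of length $r$ uses power $r^{\tau\alpha}$, the number of slots is of order $\log\log n$ for $0<\tau<1$, and of order $\sqrt{\log n}$ for every other real $\tau$. For uniform power, the order is also determined for all $\alpha\le d$.

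## 1. Introduction

The nodes of a wireless network share a common medium, so the links that hold the network together cannot all be active at once. They have to be spread over several time slots or frequency bands. The least number of slots that yields a connected network is a basic measure of the cost of interference. It also governs the rate at which a sensor network can deliver a function of its measurements, such as their sum, to a sink.

The standard description of interference is the SINR model of Gupta and Kumar [5]. Let $\Phi\subset\mathbb R^d$ be a finite set of nodes with a common transmit power, and let node $x$ transmit in slot $c(x)$. In the absence of noise, $y$ can decode $x$ if

$$
\frac{|x-y|^{-\alpha}}{\sum_{z\in\Phi\setminus\{x\}:\;c(z)=c(x)}|z-y|^{-\alpha}}\;\ge\;\beta, \tag{1}
$$

where $\alpha$ is the path-loss exponent and $\beta$ is the decoding threshold. The pairs $(x,y)$ satisfying (1) are the edges of the SINR graph of the colouring $c$. The question is how many colours are needed to make this graph strongly connected.

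The scheduling complexity of connectivity was introduced by Moscibroda and Wattenhofer [8]. They showed that, with uniform power, nodes with exponentially growing spacings need a linear number of slots. With unrestricted power control, $O(\log n)$ slots suffice for every planar configuration when $\alpha>2$ [6]. Simple devices, however, often transmit at a fixed power, and their locations are commonly modeled as random.

This case was taken up by Avin, Lotker, Pasquale and Pignolet [1]. For $n$ uniform points on an interval and $\alpha=2$, they proved that $O(\log n)$ colours suffice and that every colouring needs $\Omega(\log\log n)$ colours. They also showed that $\log n$ is the right order for round-robin colourings. Vaze [9] obtained the upper bound $O(\log n)$ in the square. The corresponding aggregation rate, $1/\log n$, is the optimal order in the protocol model [3], and it has been quoted as the optimal order without power control as well (see the discussion in [7]).

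Better bounds are known when the power may vary. For random planar networks, Halldórsson and Tonoyan [7] schedule the minimum spanning tree in $O(\log^* n)$ slots with unrestricted power control. They use $O(\log\log n)$ slots when a link of length $r$ has power $r^{\tau\alpha}$, for a suitable $\tau\in(0,1)$. Their lower bounds concern worst-case configurations.

In this paper, we close the gap left in [1]. Neither bound is tight: for $\alpha>d$, the number of colours is of order $\sqrt{\log n}$. We also find the order for every power rule $r^{\tau\alpha}$, which shows that the $O(\log\log n)$ bound of [7] is optimal for random networks and holds for all $\tau\in(0,1)$. Finally, we treat $\alpha\le d$. As a by-product, this closes a second gap in [1], between $\log n/\log\log n$ and $\log n$ for the planar grid with $\alpha=2$.

The square root arises as follows. An exponential chain of $k$ nodes occurs at a given place with probability $e^{-\Theta(k^2)}$. The network therefore contains one with $k$ of order $\sqrt{\log n}$, and only a bounded number of its nodes can be heard in one slot. In the other direction, links of comparable length can share a bounded number of slots, as in the length-class method of [4]. We use this for the $O(\sqrt{\log n})$ longest length scales. Links that are shorter still are so unlikely that no neighborhood contains more than $O(\sqrt{\log n})$ of them, and they are too short to be disturbed from outside their neighborhood.

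## 2. System Model

Fix $d\ge1$, $\alpha>0$, $\beta\ge1$ and $\tau\in\mathbb R$. Let $\Phi_n$ consist of $n$ independent uniform points in $Q=[0,n^{1/d}]^d$. The model is scale invariant, so the size of $Q$ is only a normalization. We write $L=\log n$, and $B(z,R)$ for the closed ball with centre $z$ and radius $R$.

A *link* $e=(s_e,r_e)$ is an ordered pair of distinct nodes, its sender and its receiver. It has length $|e|=|s_e-r_e|$ and uses power $|e|^{\tau\alpha}$. Thus $\tau=0$ is uniform power, and $\tau=1$ exactly compensates the path loss. The interference caused by $f$ at the receiver of $e$, relative to the signal of $e$, is

$$
I(f,e)=\left(\frac{|f|^{\tau}\,|e|^{1-\tau}}{|s_f-r_e|}\right)^{\alpha},
$$

with $I(f,e)=\infty$ if $s_f=r_e$. A set $S$ of links is *feasible* if its senders are distinct and

$$
\sum_{f\in S\setminus\{e\}}I(f,e)\le 1/\beta\qquad\text{for all }e\in S. \tag{2}
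$$

Subsets of feasible sets are feasible. As in [1], the noise is set to zero (see Remark 3.3), so the left side of (1) is infinite when the sum is empty.

A statement holds *with high probability* if, for each fixed $a>0$, it has probability at least $1-n^{-a}$ for all large $n$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $d,\alpha,\beta,\tau,a$ and may change from line to line.

We use two standard facts. First, a Poisson process of unit intensity on $Q$ has exactly $n$ points with probability at least $1/(3\sqrt n)$. Hence the probability of any event for $\Phi_n$ is at most $3\sqrt n$ times its probability for the Poisson process. Second, a Poisson or binomial variable $Z$ with mean $\mu$ has $\mathbb E\exp(Z)\le\exp(2\mu)$, so

$$
\mathbb P[Z\ge 2\mu+t]\le \exp(-t). \tag{3}
$$

## 3. Main Results and Proofs

We begin by constructing short schedules.

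**Definition 3.1.** Let $T_n(\tau)$ be the least number of feasible sets whose union is a strongly connected directed graph on $\Phi_n$.

**Theorem 3.2 (Short schedules).** *Suppose $\alpha>d$. With high probability, $T_n(\tau)\le C\sqrt{\log n}$. If $0<\tau<1$, then with high probability $T_n(\tau)\le C\log\log n$.*

**Remark 3.3.** The schedules consist of the edges of the Euclidean minimum spanning tree, each used in both directions. They also tolerate additive noise $\mathsf N$. To see this, apply the theorem with $2\beta$ in place of $\beta$, and multiply all powers by a common factor so that every received signal is at least $2\beta\mathsf N$. For uniform power, (G2) below shows that a power of order $\mathsf N(\log n)^{\alpha/d}$ is enough.

**Proof.** Almost surely all distances between nodes are distinct. Let $E$ be the set of $2(n-1)$ links obtained by orienting the edges of the minimum spanning tree in both ways.

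*Step 1: from bounded interference to feasible sets.* For a nonempty set $F$ of links, put

$$
W(F)=\max_{e\in F}\sum_{f\in F\setminus\{e\}}\min\{1,\beta I(f,e)\},
$$

and let $W(\emptyset)=0$. We claim that

$$
F\text{ is a union of at most }2W(F)+1\text{ feasible sets.} \tag{4}
$$

This is the colouring bound of Bang-Jensen and Halldórsson [2], and we recall a standard proof. Assume $|F|\ge2$. Let $k=\lfloor 2W(F)\rfloor+1$ and choose $W'$ with $W(F)<W'<k/2$. For $f\ne e$, choose positive numbers $b(f,e)\ge\min\{1,\beta I(f,e)\}$ with $\sum_{f\neq e} b(f,e)=W'$ for every $e$.

The Markov chain that moves from $e$ to $f$ with probability $b(f,e)/W'$ has a positive stationary vector $u$. Give the pair $\{e,f\}$ the weight $u_eb(f,e)+u_fb(e,f)$. By stationarity, the pairs containing $e$ have total weight $2W'u_e$.

Take a $k$-colouring of $F$ that minimizes the weight of the monochromatic pairs. The monochromatic pairs containing $e$ weigh at most $2W'u_e/k<u_e$, since otherwise recolouring $e$ would lower the total. Hence the sum of $\min\{1,\beta I(f,e)\}$ over the other links $f$ with the colour of $e$ is less than one. No term is then truncated, and (2) follows. Two links with the same sender satisfy $I(f,e)I(e,f)=1$, so they receive different colours. This proves (4).

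*Step 2: the tree is sparse.* The following property of minimum spanning trees is well known, and a version of it underlies [6, 7]:

$$
\text{at most }C\text{ links of }E\text{ of length at least }4R\text{ have an endpoint in }B(z,R). \tag{5}
$$

To prove it, cover the unit sphere by boundedly many sets of diameter at most $1/2$. Suppose $\{x,y\}$ and $\{x',y'\}$ are tree edges with $x,x'\in B(z,R)$ and $\ell=|x-y|>|x'-y'|\ge4R$. Suppose also that the directions of $y-z$ and $y'-z$ lie in the same set. Let $p\ge q$ be the two numbers $|y-z|$ and $|y'-z|$. Then $p\le\ell+R$ and $q\ge3R$, so

$$
|y-y'|\le (p-q)+q/2<\ell .
$$

Every step of the walk $x,x',y',y$ is thus shorter than $\ell$. This is impossible for an edge $\{x,y\}$ of the minimum spanning tree, and (5) follows.

Letting $R\to0$ in (5) shows that the degrees are bounded. Covering a ball by balls of radius $r/4$ gives, for $R\ge r$,

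$$
\text{at most }C(R/r)^d\text{ links of }E\text{ of length at least }r\text{ have an endpoint in }B(z,R). \tag{6}
$$

For $j\in\mathbb Z$, let $E_j=\{e\in E:2^{-j-1}<|e|\le2^{-j}\}$. Let $N_j(R)$ be the largest number of links of $E_j$ with an endpoint in a ball of radius $R$. With $r=2^{-j}$, we have $I(f,e)\le C(r/|s_f-r_e|)^\alpha$ for $e,f\in E_j$. Summing over dyadic annuli around $r_e$,

$$
W(E_j)\le C\sum_{R}(r/R)^{\alpha}N_j(R), \tag{7}
$$

where $R$ runs over the values $r,2r,4r,\dots$ that do not exceed $2\operatorname{diam}Q$. By (6),

$$
W(E_j)\le C\quad\text{for all }j,\text{ if }\alpha>d. \tag{8}
$$

*Step 3: three properties of the random configuration.* With high probability the following hold.

- **(G1)** Every ball of radius $R\ge1$ contains at most $C(R^d+L)$ nodes.
- **(G2)** Every link of $E$ has length at most $CL^{1/d}$.
- **(G3)** For every $D\ge\sqrt L$ and every unit ball, at most $CL/D$ links of $E$ of length at most $\exp(-D)$ have an endpoint in that ball.

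For (G1), it suffices to consider $O(nL)$ balls, with centres in $Q\cap\mathbb Z^d$ and dyadic radii. Apply (3) to each of them, with $t$ a large multiple of $L$.

For (G2), partition $Q$ into congruent cubes whose volume is a large constant multiple of $L$, up to rounding. With high probability none of them is empty. The open ball having a tree edge as a diameter contains no node, so it cannot contain the cube in which the midpoint of the edge lies. This gives (G2).

For (G3), it suffices to consider integers $D\ge\sqrt L/2$. For $z\in Q\cap\mathbb Z^d$, let $B_z=Q\cap B(z,\sqrt d+3)$, a set of volume at least one. Given a unit ball, all endpoints of the links counted in (G3) lie in a single $B_z$.

Condition on which nodes fall in $B_z$, and suppose that their number $m$ is at most $CL$, as it is on the event (G1). These nodes are independent and uniform in $B_z$. Reveal them one at a time, and call a node *crowded* if it lies within $2\exp(-D)$ of an earlier one. Given the past, each node is crowded with probability at most $Cm\exp(-D)$. For large $n$, the probability of at least $k$ crowded nodes is therefore at most

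$$
\big(Cm^2\exp(-D)\big)^k\le \exp(-kD/2).
$$

Take $k=\lceil bL/D\rceil$ with $b$ a large constant, so that $kD\ge\max\{bL,D\}$. Summing over $z$ and $D$ shows that, with high probability, there are always fewer than $bL/D$ crowded nodes.

Each endpoint of a counted link has a partner in $B_z$ within distance $\exp(-D)$. Uncrowded nodes are more than $2\exp(-D)$ apart, so the partners of uncrowded endpoints are crowded and distinct. There are thus at most $2bL/D$ endpoints. The counted links come from a forest on these endpoints, which proves (G3).

Taking $D$ to be a large multiple of $L$ in (G3) shows that no link of $E$ is shorter than $\exp(-CL)$. We assume (G1)–(G3) from now on. Since $\alpha>d$ and the degrees are bounded, (G1) gives, for every point $y$,

$$
\sum_{f\in E:\ |s_f-y|>1}|s_f-y|^{-\alpha}\le C\sum_{i\ge0}2^{-i\alpha}(2^{id}+L)\le CL. \tag{9}
$$

*Step 4: arbitrary $\tau$.* By (G2), the links longer than $\exp(-\sqrt L)$ lie in $O(\sqrt L)$ classes $E_j$. By (4) and (8), they need $O(\sqrt L)$ feasible sets.

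For the other links, put $\theta=1+1/(2+2|\tau|)$ and $D_i=\theta^i\sqrt L$ for $i\ge0$, and let

$$
F_i=\{e\in E:\ \exp(-D_{i+1})<|e|\le \exp(-D_i)\}.
$$

Only $O(\log L)$ of these sets are nonempty. For $e,f\in F_i$,

$$
|f|^\tau|e|^{1-\tau}=|e|\,(|f|/|e|)^\tau\le \exp\big(-D_i+|\tau|(\theta-1)D_i\big)\le \exp(-D_i/2).
$$

We use (G3) for the senders within distance one of $r_e$, and (9) for the rest. For large $n$ this gives

$$
W(F_i)\le CL/D_i+CL\exp(-\alpha D_i/2)\le C\theta^{-i}\sqrt L+1.
$$

Applying (4) and summing over $i$, these links also need $O(\sqrt L)$ feasible sets. This proves the first assertion.

*Step 5: $0<\tau<1$.* Let $\sigma=\min\{\tau,1-\tau\}$. There are $O(\log L)$ nonempty classes $E_j$ with $2^{-j}>L^{-4}$, and they are handled by (4) and (8). In the rest of the proof we consider only the levels $j$ with $2^{-j}\le L^{-4}$. Those that contain a link satisfy $j\le CL$.

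Let $G_j$ be the graph joining nodes at distance at most $L^22^{-j}$. A simple path of $G_j$ that starts at $x$ and leaves $B(x,1)$ would have at least $L^2$ nodes in that ball, contrary to (G1). Every component of $G_j$ therefore has at most $CL$ nodes, and has diameter at most $L^42^{-j}$ for large $n$. A *bundle of level $j$* is the set of links of $E_j$ lying in one component of $G_j$, provided this set is nonempty.

For $i\ge0$, call $e\in E_j$ and $f\in E_{j-i}$ *close* if an endpoint of $e$ is within $L^22^{-j+(1-\sigma)i}$ of an endpoint of $f$. Both $|f|^\tau|e|^{1-\tau}$ and $|e|^\tau|f|^{1-\tau}$ are at most $2^{-j+(1-\sigma)i}$. Hence

$$
I(f,e),\ I(e,f)\le L^{-2\alpha}\quad\text{if }e\text{ and }f\text{ are not close.} \tag{10}
$$

Call two distinct bundles *adjacent* if a link of one is close to a link of the other.

Fix a bundle of level $j$, and an endpoint $z$ of one of its links. Close links of levels $j$ and $j-i$ lie in the same component of $G_{j-i}$, and $G_j\subset G_{j-i}$. The fixed bundle is therefore adjacent to no other bundle of level $j$, and to at most one bundle of each level $j-i$ with $i\ge1$.

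We show that only $O(\log L)$ values of $i$ occur. Let $\gamma=1-\sigma/2$, and let $i_0=O(\log L)$ be the least integer with $2^{\sigma i_0/2}\ge16L^4$. If $i\ge i_0$ occurs, then some link of $E_{j-i}$ has an endpoint at distance at most

$$
L^42^{-j}+L^22^{-j+(1-\sigma)i}\le 2L^4\,2^{-j+(1-\sigma)i}\le\tfrac18\,2^{-j+\gamma i}
$$

from $z$. Fix $h>0$ and put $R=\frac18 2^{-j+\gamma h}$. For $i\in[\gamma h,h]$, such a link has an endpoint in $B(z,R)$ and has length greater than $2^{-j+i-1}\ge4R$. By (5), at most $C$ values $i\ge i_0$ occur in $[\gamma h,h]$. The range $[i_0,CL]$ is covered by $O(\log L)$ intervals of this form, which proves the claim.

Colour the bundles greedily in order of increasing level, giving different colours to adjacent bundles. This uses $O(\log L)$ colours. Let $F$ be the union of the bundles of one colour, and let $e\in F$. In the sum defining $W(F)$, the bundle of $e$ contributes at most $C$, by (8). The other links with sender in $B(r_e,1)$ contribute at most $CL\cdot L^{-2\alpha}$, by (G1) and (10). The remaining links contribute at most $CL\cdot L^{-4\alpha}$, by (9). Since $\alpha>1$, we get $W(F)\le C$. An application of (4) to each colour completes the proof. $\square$

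We now show that these schedules are optimal up to a constant factor, and deduce the order of the number of colours and of the aggregation rate. The lower bound allows arbitrary receivers, which may change from slot to slot.

**Definition 3.4.** Let $K_n$ be the least number of colours for which the SINR graph (1) on $\Phi_n$ can be made strongly connected. A *schedule* is a nonempty finite sequence of feasible sets, to be repeated periodically. The *aggregation rate* $A_n(\tau)$ is the supremum of the numbers $\lambda$ such that, for some schedule and some spanning tree directed towards a root, every tree link appears in at least a fraction $\lambda$ of the slots. Let $U_n(\tau)$ be the same supremum under the weaker requirement that every node, with at most one exception, is a sender in at least a fraction $\lambda$ of the slots.

These quantities satisfy

$$
\frac1{U_n(\tau)}\le\frac1{A_n(\tau)}\le T_n(\tau),\qquad \frac1{U_n(0)}\le K_n\le T_n(0)+1. \tag{11}
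$$

The first inequality is immediate. The second holds because a strongly connected graph contains a spanning tree directed towards a root. For the third, choose one outgoing edge at each node of a strongly connected SINR graph; the chosen edges of each colour form a feasible set.

For the fourth, take a spanning tree directed towards a root inside a union of $T_n(0)$ feasible sets. Colour each node other than the root by the index of a set containing its tree link, and give the root a new colour. Then all tree links satisfy (1), and the root is heard by every node.

Our main result is the following.

**Theorem 3.5.** *Suppose $\alpha>d$. With high probability,*

$$
K_n=\Theta\big(\sqrt{\log n}\big).
$$

*Moreover, with high probability, each of $T_n(\tau)$, $1/A_n(\tau)$ and $1/U_n(\tau)$ is*

$$
\Theta(\log\log n)\ \text{ if }0<\tau<1,\qquad\qquad \Theta\big(\sqrt{\log n}\big)\ \text{ if }\tau\le0\text{ or }\tau\ge1 .
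$$

**Proof.** By Theorem 3.2 and (11), it remains to bound $U_n(\tau)$ from above. The obstructions are the exponential chain of [8] and the doubly exponential chain used in [7]. We find isolated copies of them in $\Phi_n$, and account also for links that leave the copy.

Let $0<\rho_1<\dots<\rho_{k+1}=1$ satisfy $\rho_{t+1}\ge4\rho_t$, and put $\delta=\rho_1/8$. Suppose that $k\to\infty$ as $n\to\infty$, and that

$$
k\log(1/\delta)\le L/(8d). \tag{12}
$$

Fix a unit vector $v$. Say that $B(z,1)$ *holds a chain* if it contains exactly $k$ nodes $x_1,\dots,x_k$, with $x_t\in B(z+\rho_tv,\delta)$. These $k$ small balls are disjoint and lie in $B(z,1)$.

Let $\omega$ be the volume of the unit ball. For the Poisson process and large $n$, a unit ball contained in $Q$ holds a chain with probability

$$
\exp(-\omega)\,(\omega\delta^d)^k\ge \exp(-\omega)\,\delta^{2dk}\ge \exp(-\omega)\,n^{-1/4}.
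$$

The cube $Q$ contains at least $cn$ disjoint unit balls. Hence $\Phi_n$ has a chain except with probability at most $3\sqrt n\exp(-cn^{3/4})$.

Fix a chain. For $s<t\le k$ we have

$$
\rho_t/2\le|x_s-x_t|\le\rho_t, \tag{13}
$$

and every node outside the chain is at distance at least $\rho_{k+1}/2$ from it. Consequently, a link with sender $x_t$ has length at least $\rho_t/2$. Its length is at least $\rho_{t+1}/2$ unless its receiver is one of $x_1,\dots,x_{t-1}$.

We shall choose the radii so that any two links $e,f$ with distinct senders in the chain satisfy

$$
\max\{I(e,f),I(f,e)\}\ge3^{-\alpha}. \tag{14}
$$

Suppose this has been done, and let a feasible set have $m$ senders in the chain. Summing (2) over their links gives $3^{-\alpha}m(m-1)/2\le m$, so $m\le1+2\cdot3^\alpha$. At least $k-1$ nodes of the chain have to be served, and therefore

$$
U_n(\tau)\le\frac{1+2\cdot3^\alpha}{k-1}. \tag{15}
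$$

To verify (14), let the two senders be $x_s$ and $x_t$ with $s<t$, and name the links so that $|e|\le|f|$.

*The case $\tau\le0$ or $\tau\ge1$.* Take $\rho_t=4^{t-k-1}$ and $k=\lfloor\sqrt{L/(32d)}\rfloor$. Then $\log(1/\delta)\le4k$, so (12) holds. By (13), the senders are at distance at most $\rho_t\le2|f|$. Thus both $|s_e-r_f|$ and $|s_f-r_e|$ are at most $3|f|$.

If $\tau\le0$, then $|e|^\tau|f|^{1-\tau}\ge|f|$, so $I(e,f)\ge3^{-\alpha}$. If $\tau\ge1$, then $|f|^\tau|e|^{1-\tau}\ge|f|$, so $I(f,e)\ge3^{-\alpha}$. Now (15) gives $U_n(\tau)\le C/\sqrt L$.

*The case $0<\tau<1$.* Let $\sigma=\min\{\tau,1-\tau\}$ and $M=2/\sigma\ge4$. Take

$$
\rho_t=4^{M^t-M^{k+1}},\qquad k=\left\lfloor\frac{\log L}{2\log M}\right\rfloor .
$$

Then $k\log(1/\delta)=O(\sqrt L\log L)$, so (12) holds for large $n$.

Since $I$ is scale invariant, we may check (14) in units in which $\rho_t=4^{M^t}$. In these units both links have length at least one, and $(\rho_{u+1}/2)^\sigma\ge\rho_u$ for $1\le u\le k$. Hence

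$$
|f|\ge\rho_{u+1}/2\quad\Longrightarrow\quad \min\{|f|^\tau|e|^{1-\tau},\ |e|^\tau|f|^{1-\tau}\}\ge\rho_u. \tag{16}
$$

Suppose first that the receiver of $x_t$ is one of $x_1,\dots,x_{t-1}$. By (13), this receiver is within $\rho_{t-1}$ of $x_s$. Also $|f|\ge\rho_t/2$. By (16) with $u=t-1$, the relative interference at this receiver is at least one.

Otherwise $|f|\ge\rho_{t+1}/2$. By (16) with $u=t$, and since $|f|\ge|e|$,

$$
|f|^\tau|e|^{1-\tau}\ge\max\{|e|,\rho_t\}\ge\frac{|e|+\rho_t}{2}\ge\frac{|s_f-r_e|}{2}.
$$

Thus $I(f,e)\ge2^{-\alpha}$. In both situations (14) holds, and (15) gives $U_n(\tau)\le C/\log L$. $\square$

When $\alpha\le d$, the accumulated interference from distant nodes outweighs these local obstructions. The next result completes the picture for uniform power.

**Theorem 3.6.** *Let $h_n=\log n$ if $\alpha=d$, and $h_n=n^{1-\alpha/d}$ if $0<\alpha<d$. With high probability, each of $K_n$, $T_n(0)$, $1/A_n(0)$ and $1/U_n(0)$ is $\Theta(h_n)$.*

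**Remark 3.7.** The lower bound uses only that a constant fraction of the nodes have no other node at distance less than one. It therefore applies to the $\sqrt n\times\sqrt n$ grid. For $\alpha=2$ it gives $\Omega(\log n)$ colours, which matches the upper bound of [1]. For $\alpha<2$, the same lower bound and (4) give the order $n^{1-\alpha/2}$ on the grid, in place of the order $n^{2/\alpha-1}$ stated in the arXiv version of [1].

**Proof.** By (11), it is enough to show that $T_n(0)\le Ch_n$ and $U_n(0)\le C/h_n$. Statements (4)–(7) and (G1)–(G3) did not use the assumption $\alpha>d$.

*Upper bound.* Let $F$ be the set of links of $E$ of length at most one. For these links $I(f,e)\le|s_f-r_e|^{-\alpha}$. By (G1),

$$
W(F)\le C\sum_{i\ge0:\ 2^i\le2\operatorname{diam}Q}2^{-i\alpha}(2^{id}+L)\le Ch_n .
$$

The other links lie in $O(\log L)$ classes $E_j$, with $2\le r=2^{-j}\le CL^{1/d}$. If $\alpha<d$, then (6) and (7) give $W(E_j)\le Ch_nr^{\alpha-d}$. These bounds sum to $O(h_n)$.

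If $\alpha=d$, we also use that long links are rare. Partition $Q$ into congruent cubes of diameter between $r/10$ and $r/5$. As in the proof of (G2), the cube containing the midpoint of a link of $E_j$ is empty. By (6), each cube contains at most $C$ such midpoints.

For the Poisson process and $R\ge r$, the number of empty cubes meeting a given ball of radius $2R$ is binomial, with mean at most $CR^d\exp(-cr^d)$. Apply (3) and take a union bound over $j$, lattice centres and dyadic radii. With high probability,

$$
N_j(R)\le C\big(R^d\exp(-cr^d)+L\big)\qquad\text{for all these }j\text{ and all }R\ge r .
$$

In (7), use (6) for $R\le L^2$ and the last estimate for $R>L^2$. Since $r^d\le CL$, this gives

$$
W(E_j)\le C\log L+CL\,r^d\exp(-cr^d).
$$

The sum over $j$ is $O(\log^2L+L)=O(L)$. In both cases, (4) yields $T_n(0)\le Ch_n$.

*Lower bound.* Let $Y$ be the set of nodes with no other node at distance less than one. The cube $Q$ contains at least $cn$ disjoint balls of radius two. For the Poisson process, each of them independently has a fixed positive probability of containing exactly one node, located in the concentric unit ball. By the Chernoff bound, $|Y|\ge cn$ with high probability.

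Let $X$ be the set of senders in $Y$ of some feasible set, and suppose $m=|X|\ge2$. For two links $e,f$ of this set with senders in $X$, both $|e|$ and $|s_e-s_f|$ are at least one. Hence

$$
|s_f-r_e|\le|s_f-s_e|+|e|\le2\,|e|\,|s_f-s_e|.
$$

Summing (2) gives

$$
\sum_{x,y\in X,\ x\ne y}|x-y|^{-\alpha}\le2^\alpha m. \tag{17}
$$

If $\alpha<d$, we bound each distance by $\operatorname{diam}Q$ and obtain $m\le Cn^{\alpha/d}=Cn/h_n$.

If $\alpha=d$, we use the classical logarithmic lower bound for the critical Riesz energy, which is proved as follows. For each $i\ge0$ with $2^{id}\le m/2$, divide $Q$ into $2^{id}$ congruent cubes. By the Cauchy–Schwarz inequality, at least $m^22^{-id}-m\ge m^22^{-id}/2$ ordered pairs of distinct points of $X$ share a cube of level $i$. By considering the finest of these levels at which $x$ and $y$ share a cube,

$$
|x-y|^{-d}\ge\frac cn\sum_i2^{id}\,\mathbf 1\{x,y\text{ share a cube of level }i\}.
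$$

The left side of (17) is therefore at least $cm^2(\log m)/n$. Thus $m\log m\le Cn$, and again $m\le Cn/h_n$.

In both cases $U_n(0)\le Cn/\big(h_n(|Y|-1)\big)\le C/h_n$. $\square$

## Conclusion

We have determined, up to constant factors, the number of slots needed to connect a random wireless network with uniform power. It is of order $\sqrt{\log n}$ for $\alpha>d$, $\log n$ for $\alpha=d$, and $n^{1-\alpha/d}$ for $\alpha<d$, and the optimal aggregation rate has the reciprocal order. For $\alpha>d$, the bottleneck is a rare cluster with exponentially growing spacings. Compensating the path loss completely does not change the order, while any partial compensation $0<\tau<1$ lowers it to $\log\log n$. In all these cases a fixed schedule of the minimum spanning tree is optimal up to a constant factor, even among schemes that vary their routes over time. It remains open whether $K_n/\sqrt{\log n}$ converges in probability, and how quickly the nodes can find an order-optimal schedule without knowing their locations.
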